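\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Xt}{\widetilde X}

\title[The master field beyond surfaces]{The master field beyond surfaces: large $N$ volume independence at every coupling on negatively curved polygonal complexes}
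\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the large $N$ limit of $U(N)$ lattice Yang--Mills theory, at every coupling, on a class of two-dimensional complexes that branch along their edges. Their faces have at least $p\ge5$ sides, their vertex links have girth at least $4$, and each edge lies on at most $p-2$ faces. On the universal cover, the master field does not depend on boundary conditions and is a free product of one-plaquette models. On the compact complex, the theory conditioned on the vanishing of non-contractible Wilson loops has the same master field, and the free energy of independent plaquettes. This is volume independence in the sense of Eguchi and Kawai. For quotients of Bourdon's buildings it holds at all couplings if and only if the Euler characteristic is non-positive. An explicit example shows that the conditioning cannot be dropped. The proof uses neither characters nor expansions in the coupling. It moves plaquette holonomies by free Brownian motions, twisting the connection along branching walls.
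\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lattice Yang--Mills theory assigns a probability measure to a compact group and a two-dimensional cell complex $X$. Each edge carries an element of the group, and each face is weighted by a function of the holonomy around its boundary. Following 't Hooft, one takes the group $U(N)$, lets $N\to\infty$, and asks for the limit $\Phi_X(\ell)$ of the normalised trace of the holonomy along a loop $\ell$. This limit is called the master field.

Two situations are well understood. The first is that of surfaces, put forward by Singer \cite{Singer}. For the heat kernel action, the master field has been constructed on the plane \cite{AS,Levy}, the sphere \cite{DN} and the torus \cite{DL}. Dahlqvist \cite{Dahlqvist} recently treated closed orientable surfaces of higher genus, building on work of Magee \cite{Magee}. In positive genus the answer is
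\begin{equation}\label{eq:VI}
\Phi_X(\ell)=\begin{cases}\Phi_{\Xt}(\tilde\ell)&\text{if $\ell$ lifts to a loop $\tilde \ell$ of the universal cover $\Xt$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
These results hold at every coupling. They rest on the fact that an edge bounds only two faces, so that integrals can be computed with characters. The second situation is that of strong coupling, where the action is a small perturbation and general lattices can be treated \cite{CGM,Chatterjee,SZZ,Lemoine}. When each edge lies on three faces and the action is not small, neither method applies. One is left with a non-convex multi-matrix model, for which even the existence of the free energy is unclear.

In physics, \eqref{eq:VI} is known as volume independence. Eguchi and Kawai \cite{EK} observed that when non-contractible Wilson loops vanish, a periodic lattice and its universal cover have the same loop equations; see also \cite{KUY}. The vanishing can fail at weak coupling \cite{BHN}, and \"Unsal and Yaffe \cite{UY} proposed to enforce it by a penalty. Even so, the argument is incomplete outside strong coupling. The loop equations are not known to determine their solution, and a solution need not be the limit of a large enough set of matrices.

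In this text we prove volume independence at every coupling for a class of negatively curved complexes. To our knowledge, this is the first such result for compact complexes whose edges may all lie on three or more faces. We also show that the distinction between the sphere and the surfaces of positive genus has an exact counterpart for their branched analogues, the quotients of Bourdon's buildings. It is again decided by the sign of the Euler characteristic.

On a surface, the holonomy of a face can be changed by twisting the connection along a path that leaves this face, as in Goldman's twist flows \cite{Goldman}. On a branched complex the path becomes a tree, which we call a wall. Our assumptions allow the twist to be damped along the wall so that its effect on all other faces is small in $\ell^2$. Related objects are Wise's walls \cite{Wise} and the $\ell^p$-cocycles of Bourdon and Kleiner \cite{BK}. On the universal cover, Pfister's version \cite{Pfister} of the Mermin--Wagner argument then solves the model. On the compact complex the wall winds around and returns exponentially often to every face, so that errors could add up in $\ell^1$. We drive the twist by a free Brownian motion, in the spirit of the free diffusions built from cocycles in \cite{Shlyakhtenko,Dabrowski}. When non-contractible Wilson loops vanish, the errors become orthogonal and the twist preserves volume at the scale $e^{N^2}$. This compares all the fibres of the plaquette map.

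The result has two limitations. It does not cover $\Z^d$ for $d\geq 3$. It also assumes, or enforces, the vanishing of non-contractible loops, which \cite{Dahlqvist} proves for surfaces. The second limitation is unavoidable: we give a complex in our class on which the vanishing fails.

\section{Definitions and main results}

\subsection{Polygonal complexes}
In this text $X$ is a finite connected two-dimensional cell complex, with vertices $X^0$, oriented edges $E$ and faces $F$. Each face $f$ is a polygon glued along a based loop $\partial f$. The \emph{link} of a vertex is the graph whose vertices are the edge ends at that vertex and whose edges are the corners of faces. We consider the following assumptions, for an integer $p\ge5$.
\begin{itemize}
\item[(H1)] Every face has at least $p$ sides.
\item[(H2)] No link has a cycle of length $1$, $2$ or $3$.
\item[(H3)] Every edge is traversed at most $p-2$ times in total by the loops $\partial f$.
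\end{itemize}

\begin{ex}\label{ex:Bourdon}
Say that $X$ has \emph{type} $(p,q)$, with $p\ge5$ and $q\ge2$, if all faces have $p$ sides and all links are complete bipartite graphs $K_{q,q}$. The universal cover is then Bourdon's building $I_{p,q}$ \cite{Bourdon}, and $X$ is a closed surface when $q=2$. Each edge lies on $q$ faces, and
\[\chi(X)=\#F\,\Big(1-\frac pq+\frac p{q^2}\Big).\]
Hence (H1) and (H2) hold, while (H3) is equivalent to $\chi(X)\le0$.
\end{ex}

\begin{ex}\label{ex:Xstar}
For each $a\in(\Z/3)^{\Z/5}$ take a pentagon with sides labelled cyclically by $\Z/5$. Identify the $i$-th sides of two pentagons whose indices differ only in the coordinate $i$. The resulting complex $X_*$ has type $(5,3)$, with $243$ faces, $405$ edges and $135$ vertices.
\end{ex}

\subsection{Lattice Yang--Mills measure and one-plaquette model}
Write $\tr=\frac1N\Tr$. For $U\in U(N)^E$ and a loop $\ell$, denote by $U_\ell$ the ordered product of the matrices $U_e^{\pm1}$ along $\ell$, and set $W_\ell=\tr (U_\ell)$. For each face $f$, fix an arbitrary real trigonometric polynomial $V_f$ on the unit circle. The Yang--Mills measure is
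\[\YM(dU)=\exp\Big(-N\sum_{f\in F}\Tr\, V_f(U_{\partial f})\Big)\,dU,\]
where $dU$ is the Haar probability measure. We denote by $\PP$ its normalisation. The \emph{Wilson action} is $V_f(e^{i\theta})=\beta(1-\cos\theta)$.

By a theorem of Hiai and Petz \cite{HP}, the spectral measure of a Haar unitary matrix satisfies a large deviation principle with speed $N^2$ and rate
\[I(\nu)=-\iint\log|z-w|\,\nu(dz)\nu(dw),\]
and $I(\nu)+\nu(V_f)$ has a unique minimiser $\nu_f$. The free energy of independent plaquettes is
\[\ff=-\sum_{f\in F}\big(I(\nu_f)+\nu_f(V_f)\big).\]

\subsection{The master field of the universal cover}
A face of $\Xt$ inherits $\partial f$, $V_f$ and $\nu_f$ from its image in $X$. Given a vertex $o$ and a spanning tree $\Sigma$ of $\Xt$, the \emph{lasso} $\lambda_f$ goes from $o$ to the base point of $f$ within $\Sigma$, follows $\partial f$, and comes back the same way. In Lemma \ref{lem:lasso} we choose $\Sigma$ so that the lassos form a basis of the free group of reduced loops at $o$.

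\begin{defn}
Let $(u_f)$, indexed by the faces of $\Xt$, be freely independent unitaries with spectral measures $\nu_f$. If $\ell$ is a contractible loop of $X$, a lift of $\ell$ is conjugate to a word in the lassos, and $\Phi(\ell)$ is the trace of the same word in $(u_f)$. If $\ell$ is not contractible, $\Phi(\ell)=0$.
\end{defn}

A \emph{Gibbs measure} on $\Xt$ is a probability measure on edge configurations with the following property. For every finite set of edges, the conditional law of their variables given the others has density proportional to $\exp(-N\sum_f\Tr\,V_f(U_{\partial f}))$, the sum being over the faces that contain one of these edges.

\begin{thm}\label{thm:cover}
Assume \textup{(H1)--(H3)}. For every $N$ and every Gibbs measure on $\Xt$, the matrices $U_{\lambda_f}$ are independent, with laws proportional to $e^{-N\Tr V_f(u)}du$. In particular, for any choice of Gibbs measures, the Wilson loops of $\Xt$ converge in probability to $\Phi$ as $N\to\infty$.
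\end{thm}

It follows that $\Phi$ does not depend on the choices made to define it.

\subsection{Large $N$ limit of Wilson loops on the compact complex}
For $k\ge1$ set
\[\Omega_k=\big\{U\in U(N)^E:\ |W_\ell|\le 1/k\text{ for all non-contractible $\ell$ of length at most }k\big\}.\]
The following is our main result.

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item The free energy is that of independent plaquettes:
\[\lim_{k\to\infty}\liminf_{N\to\infty}\frac{\log \YM(\Omega_k)}{N^2}=\lim_{k\to\infty}\limsup_{N\to\infty}\frac{\log \YM(\Omega_k)}{N^2}=\ff.\]
\item For every loop $\ell$ and $\varepsilon>0$, there are $c>0$ and $k_0$ such that, for each $k\ge k_0$ and all $N$ large enough,
\[\PP\big(|W_\ell-\Phi(\ell)|\ge\varepsilon\ \big|\ \Omega_k\big)\le e^{-cN^2}.\]
\end{enumerate}
\end{thm}

When $\PP(\Omega_k)\to1$ for all $k$, the conditioning can be removed. This gives the principle of Eguchi and Kawai.

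\begin{coro}\label{coro:EK}
Assume \textup{(H1)--(H3)}. If all non-contractible Wilson loops tend to $0$ in probability under $\PP$, then every $W_\ell$ tends to $\Phi(\ell)$ in probability, and $N^{-2}\log\YM(1)\to\ff$.
\end{coro}

The main step is a large deviation principle for the Haar measure. For a family $\mu=(\mu_f)_{f\in F}$ of probability measures on the circle, let $\Omega_k(\mu)$ be the set of $U\in\Omega_k$ such that the spectral measure of each $U_{\partial f}$ is within $1/k$ of $\mu_f$, for a fixed metric inducing weak convergence.

\begin{thm}\label{thm:LDP}
Assume \textup{(H1)--(H3)}. For every $\mu$,
\[\lim_{k\to\infty}\liminf_{N\to\infty}\frac{\log \Haar(\Omega_k(\mu))}{N^2}=\lim_{k\to\infty}\limsup_{N\to\infty}\frac{\log \Haar(\Omega_k(\mu))}{N^2}=-\sum_{f\in F}I(\mu_f).\]
\end{thm}

\subsection{Necessity of the assumptions}

\begin{prop}\label{prop:sharp}
Consider the Wilson action with $\beta$ large enough, depending on the complex.
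\begin{enumerate}
\item If $X$ satisfies \textup{(H1)} and \textup{(H2)}, is not simply connected and has $\chi(X)>0$, then $\lim_k\liminf_N N^{-2}\log\YM(\Omega_k)>\ff$.
\item For $X=X_*$, one has $\liminf_NN^{-2}\log\YM(1)>\ff$. Hence some non-contractible Wilson loop does not tend to $0$ in probability under $\PP$.
\end{enumerate}
\end{prop}

Thus a complex of type $(p,q)$ satisfies the conclusion of Theorem \ref{thm:main} at all couplings if and only if $\chi(X)\le0$.

\subsection*{Outline of the paper}
Section \ref{sec:walls} contains all the geometry. It builds the walls, proves Theorem \ref{thm:cover} and turns a wall into a cocycle of a free group. Section \ref{sec:flows} studies the flow of this cocycle on matrices. Section \ref{sec:fibres} compares the fibres of the plaquette map and proves Theorem \ref{thm:LDP}. Section \ref{sec:master} identifies the Wilson loops and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}. Assumptions (H1)--(H3) are in force in Sections \ref{sec:walls} to \ref{sec:master}.

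\section{Branching walls}\label{sec:walls}

\subsection{Levels and lassos}
Cut each face of $\Xt$ into squares by joining its centre to the midpoints of its sides. The links of the subdivision are links of $X$, complete bipartite graphs, or cycles of length at least $5$. The subdivision is therefore a CAT(0) square complex. In particular the faces of $\Xt$ are embedded.

Fix a vertex $o$ of $\Xt$. The \emph{level} $|\sigma|$ of a cell $\sigma$ of $\Xt$ is the graph distance from $o$ to the centre of $\sigma$ in the subdivision. We use three standard properties of CAT(0) square complexes \cite{Chepoi}:
\begin{itemize}
\item the levels of two neighbours differ by one;
\item the levels around a square are $k,k+1,k+2,k+1$;
\item two lower neighbours of a vertex span a square with it.
\end{itemize}

Call a side $e$ of a face $f$ a \emph{descent} if $|e|<|f|$. A face has either one descent or two adjacent ones. Call a side \emph{far} if it is neither a descent nor adjacent to one. By (H1), every face has a far side.

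\begin{lem}\label{lem:far}
Let $e$ be a far side of $f$.
\begin{enumerate}
\item Each endpoint $v$ of $e$ has level $|f|+2$, and $f$ is the only face of level at most $|f|$ that contains $v$.
\item Every other face containing $e$ has level $|f|+2$, and $e$ is its only descent.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of $f$ at $v$ have level $|f|+1$, so $|v|=|f|+2$. As links have no triangle, their midpoints are the only lower neighbours of $v$. A face of level at most $|f|$ containing $v$ has its corner at $v$ between these two sides, so it is $f$ by (H2).

Let $f'\ne f$ contain $e$. The centres of $f$ and $f'$ do not lie in a common square, so they are not both lower than $e$. Hence $|f'|=|f|+2$. A second descent of $f'$ would meet $e$ at an endpoint of level $|f|$, which contradicts (1).
\end{proof}

Choose a far side $e(f)$ of each face $f$. By Lemma \ref{lem:far} these edges are distinct. Let $\Sigma$ be the graph obtained by removing them from the $1$-skeleton of $\Xt$. Let $\Xt_k$ be the union of the closed cells of level at most $k$.

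\begin{lem}\label{lem:lasso}
The graph $\Sigma$ is a spanning tree, and its lassos form a basis of the group of reduced loops at $o$. Moreover $\lambda_f$ lies in $\Xt_{|f|}$.
\end{lem}

\begin{proof}
A cell of positive level is incident to a lower one, so $\Xt_k$ is connected. By Lemma \ref{lem:far}, $e(f)\subset\Xt_k$ implies $f\subset \Xt_k$, and any other removed edge $e(f')$ on $\partial f$ satisfies $|f'|=|f|-2$. By induction on the level, removed edges can be bypassed within $\Xt_k$. So $\Sigma\cap\Xt_k$ is connected.

The group of reduced loops is thus the free product of $\pi_1(\Sigma)$ with a free group having one generator $\gamma_f$ for each edge $e(f)$. A lasso of $f$ with stem in $\Sigma$ contains $\gamma_f^{\pm1}$ exactly once. Its other letters lie in $\pi_1(\Sigma)$ or are generators of lower level. Hence these lassos can replace the generators $\gamma_f$. Killing them gives $\pi_1(\Sigma)=\pi_1(\Xt)=1$, and the three claims follow.
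\end{proof}

\subsection{Walls}
Fix a face $f$ of $\Xt$ and a far side $e$ of $f$. Reversing the orientation of a face of $X$, and replacing its potential $V(z)$ by $V(z^{-1})$, changes none of our statements. We can therefore assume that $e$ is not the last edge of $\partial f$.

Say that $f$ and $e$ have generation $0$. An edge of generation $j$ is a far side of a face of generation $j$. The other faces containing it are the faces of generation $j+1$, and this edge is their \emph{entrance}. Their far sides are the edges of generation $j+1$. By Lemma \ref{lem:far}, a face of generation $j\ge1$ has level $|f|+2j$ and its entrance is its only descent. So it is reached from $f$ in exactly one way. If it has $n$ sides, it has $n-3$ far sides.

For $J\ge1$, the \emph{wall} $\mathcal W$ of depth $J$ is the set of faces of generation at most $J$.

\begin{lem}\label{lem:wall}
There are a finite subtree $T$ of the $1$-skeleton of $\Xt$ and a real $1$-cochain $\xi$ supported in $T$ with the following properties.
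\begin{enumerate}
\item The boundary of each face of $\mathcal W$ lies in $T$ except for one edge, which for $f$ is the last one. Every face containing an edge of $\supp\,\xi$ belongs to $\mathcal W$.
\item The sums $a(f')=\xi(\partial f')$ satisfy $a(f)=1$ and $\sum_{f'\neq f}a(f')^2\le p/J$.
\item The only edge of $\supp\,\xi$ in $\Xt_{|f|}$ is $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from $\partial f$ without its last edge. Generation after generation, add the boundary of each face of $\mathcal W$, omitting one side adjacent to its entrance. The vertices of this face that are not on its entrance are endpoints of far sides. By Lemma \ref{lem:far} they have not been met before. So each step attaches a path by one of its ends, and the result is a tree $T$.

Set $\xi_0(e)=\pm1$, with the sign of $e$ in $\partial f$. For each face of positive generation, extend $\xi_0$ to its far sides, with equal absolute values, so that its sum around the face vanishes. An edge $e'$ is the entrance of at most $p-3$ faces. Each of them contributes at most $\xi_0(e')^2/(p-3)$ to the sum of $\xi_0^2$ over the next generation. Hence this sum is at most $1$ in every generation.

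Let $\xi=(1-j/J)\xi_0$ on the edges of generation $j\le J$, and $\xi=0$ elsewhere. A face of $\mathcal W$ with entrance $e'$ has $|a|=|\xi_0(e')|/J$, which gives (2). Properties (1) and (3) follow from the construction and Lemma \ref{lem:far}.
\end{proof}

\begin{rmk}\label{rmk:avoid}
Suppose that $e=e(f)$. By Lemmas \ref{lem:far} and \ref{lem:lasso}, no edge of $\supp\,\xi$ lies on the stem of $\lambda_f$, nor on any lasso $\lambda_{f'}$ with $f'\ne f$ and $|f'|\le|f|$.
\end{rmk}

\subsection{Gibbs measures on the universal cover}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We adapt the argument of \cite{Pfister}. Let $f$ have maximal level in a finite set of faces, and consider the wall starting from $e(f)$. Root $T$ at the base point of $f$. For a vertex $v$ of $T$, let $H_v$ be the holonomy and $\varphi(v)$ the sum of $\xi$ along the path of $T$ from the root to $v$. Fix a Hermitian matrix $Y_0$, and set $Y=K^{-1}Y_0K$, where $K$ is the holonomy along the stem of $\lambda_f$.

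Define a flow $\Theta_t$ by changing the variables on $T$ so that $H_v$ becomes $e^{it\varphi(v)Y}H_v$. Only the edges of $\supp\,\xi$ are modified, so $K$ is fixed. Each of them is multiplied by a function of unmodified edges and of edges closer to the root. Therefore $\Theta_t$ preserves the Haar measure.

The flow replaces $U_{\lambda_f}$ by $e^{itY_0}U_{\lambda_f}$, and it fixes the other lassos of our finite set by Remark \ref{rmk:avoid}. For $f'\in\mathcal W$, the holonomy of $f'$, read from the start of the arc $\partial f'\cap T$, is multiplied by a conjugate of $e^{ita(f')Y}$. Let $\mathcal S$ be the total action of the faces of $\mathcal W\setminus\{f\}$. By Lemma \ref{lem:wall}(2),
\[|\mathcal S\circ\Theta_t+\mathcal S\circ\Theta_{-t}-2\mathcal S|\le Ct^2/J,\]
where $C$ does not depend on $J$.

Let $\mathbb Q$ be the Gibbs measure multiplied by $e^{N\Tr V_f(U_{\partial f})}$. For a positive continuous function $\psi$ of our lassos, set $m(t)=\int \psi\circ\Theta_t\,d\mathbb Q$. This does not depend on $J$. By the Gibbs property, $m(t)=\int\psi\, e^{\mathcal S-\mathcal S\circ\Theta_{-t}}d\mathbb Q$. The Cauchy--Schwarz inequality gives
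\[m(t)m(-t)\ge e^{-Ct^2/J}m(0)^2.\]
Let $J\to\infty$ and apply this to every $\psi\circ\Theta_s$. We find that $\log m$ is convex. It is bounded, hence constant.

As $Y_0$ is arbitrary, under the normalisation of $\mathbb Q$ the matrix $U_{\lambda_f}$ is Haar distributed and independent of the other lassos. The first claim follows by induction. The second follows from \cite{HP} and asymptotic freeness \cite{Voi91}.
\end{proof}

\subsection{The cocycle of a wall}\label{sec:cocycle}
Let $X^+$ be $X$ with one pendant edge $x_f$ added for each face, oriented from a new vertex to the base point of $f$. We call $x_f$ the \emph{tail} of $f$. Let $\FF$ be the free group on all the edges of $X^+$, and set
\[z_f=x_f\,\partial f\,x_f^{-1},\qquad G=\FF/\mathcal N,\]
where $\mathcal N$ is the normal closure of the words $z_f$. Thus $G$ is the fundamental group of $X^+$ with all its vertices identified.

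A spanning tree of $X^+$ gives a new basis of $\FF$, made of the edges of the tree and of a basis of loops of $X$. It identifies $G$ with the free product of $\pi_1(X)$ and of the free group on the tree edges. The universal cover $\Xt^+$ embeds in the Cayley complex of $G$, and every face of the latter that contains an edge of $\Xt^+$ lies in $\Xt^+$.

A \emph{cocycle} is a map $b:\FF\to\R[\FF]$ such that $b(gg')=b(g)+g\,b(g')$. We write $\|\cdot\|_2$ for the $\ell^2$ norm on $\R[\FF]$.

\begin{prop}\label{prop:cocycle}
Consider a wall of depth $J$ starting from a lift $\tilde f$ of $f\in F$. There are a cocycle $b$ and a finite set $D\subset\FF$, containing $1$ and mapped injectively to $G$, with the following properties.
\begin{enumerate}
\item If $s$ is an edge of $X^+$ and $g\in\supp\, b(s)$, no non-empty prefix of the reduced word $g$ lies in $\mathcal N$.
\item We have $b(z_f)=1+\rho_f$ and $b(z_{f'})=\rho_{f'}$ for $f'\ne f$, where all the $\rho_{f'}$ are supported in $D\setminus\{1\}$ and $\sum_{f'\in F}\|\rho_{f'}\|_2^2\le p/J$.
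\item If $g\in D$ and $g'\in\supp\, b(g)$ have the same image in $G$, then $g'=g$.
\item If $\lambda\in\mathcal N$ labels a loop of $\Xt^+$ that is based at the free end of the tail of $\tilde f$, and that uses no other tail and no edge of $\supp\,\xi$, then $b(\lambda)$ vanishes on $\mathcal N$.
\end{enumerate}
\end{prop}

\begin{proof}
Add to $T$ the tails of the faces of $\mathcal W$. For $f'\in\mathcal W$, the oriented arc $\partial f'\cap T$ contains the base point of $f'$. On the tail of $f'$, define $\xi$ as the sum of $\xi$ along this arc, from its start to the base point. This gives $0$ for $\tilde f$.

Place the free end of the tail of $\tilde f$ at the identity of $G$. Lift the enlarged tree to a subtree $\widehat T\ni1$ of the Cayley tree of $\FF$. Lift $\xi$ to $\widehat T$, and extend it by zero. Let $D$ be the set of inverses of the vertices of $\widehat T$; it is mapped injectively to $G$. Define the coefficient of $g$ in $b(w)$ as the sum of $\xi$ along the path from $g^{-1}$ to $g^{-1}w$. This is a cocycle.

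In (1), $g^{-1}$ lies in $\widehat T$, hence so does $g^{-1}g_1$ for each prefix $g_1$ of $g$. If $g_1\in\mathcal N$, these two vertices have the same image in $G$, so $g_1=1$.

For (2), a path labelled $z_{f'}$ meets the support only if it projects to a face of $\mathcal W$ and follows the line, labelled by the powers of $\partial f'$, that contains the lifted arc of this face. Only two such paths can contribute: the one that ends at the lifted tail and the one that starts there. By the choice of $\xi$ on the tail, the first has sum $0$ and the second has the sum $a$ of the face. So (2) follows from Lemma \ref{lem:wall}(2).

In (3), set $n=g'^{-1}g\in\mathcal N$. The path from $g'^{-1}$ to $g'^{-1}g$ lies in $n\widehat T$ and meets $\widehat T$. This forces $n=1$.

In (4), a path labelled $\lambda$ that starts from an element of $\mathcal N$ projects to the given loop. It therefore misses the support.
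\end{proof}

\section{Graded laws and twist flows}\label{sec:flows}

\subsection{Graded laws}
From now on $U$ also has a variable for each tail. These variables are Haar distributed and affect no Wilson loop. We write $z_f$ for $U_{z_f}$.

We consider tuples $(U,A)$ in a von Neumann algebra with a tracial state $\tau$, and write $\|x\|_2^2=\tau(x^*x)$. Here $U$ is a family of unitaries indexed by the edges of $X^+$. The auxiliary tuple $A$ is finite, possibly empty, and consists of unitaries, projections, or self-adjoint elements of norm at most $3$. The \emph{law} of $(U,A)$ is the list of the traces of its $*$-monomials. Laws of tuples of a given type form a compact metrisable space.

Assign to $U_s$ a \emph{degree}, the image of $s$ in $G$, and assign degree $1$ to the elements of $A$. Degrees extend multiplicatively to $*$-monomials.

\begin{defn}
A family of elements with degrees in $G$ is \emph{graded} if every $*$-monomial of degree different from $1$ has trace zero. We denote by $\mathcal G$ the compact set of graded laws of $U$.
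\end{defn}

For instance, free Haar unitaries are graded whatever their degrees.

\begin{lem}\label{lem:free}
The union of two freely independent graded families is graded.
\end{lem}

\begin{proof}
Consider a non-crossing partition of a word in which the ordered product of degrees in each block is $1$. Removing interval blocks one at a time shows that the word has degree $1$. By the moment--cumulant formulas \cite{NS}, a family is therefore graded if and only if its free cumulants of degree different from $1$ vanish. Mixed cumulants of free families vanish, which gives the claim.
\end{proof}

We use this lemma together with asymptotic freeness \cite{Voi91,AGZ}, in the following form. Adjoin to deterministic matrices some independent Haar unitaries, GUE matrices, or conjugation invariant random unitaries. Then the trace of each monomial differs by $o(1)$, in probability, from its value in the free product of the individual laws. This is uniform over deterministic matrices of bounded norm.

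\subsection{Entropy}
Fix a free ultrafilter $\omega$ on the integers. Following Voiculescu \cite{Voi94}, set
\[\h(U|A)=\inf_{O}\ \lim_{N\to\omega}\frac1{N^2}\log\ \sup_{A_N}\Haar\{U_N:\law(U_N,A_N)\in O\}.\]
Here $O$ runs over the neighbourhoods of the law of $(U,A)$, and $A_N$ over the tuples of $N\times N$ matrices of the same type as $A$. We write $\h(U)$ when $A$ is empty.

The function $\h$ is upper semicontinuous in the law. If $O$ runs instead over the neighbourhoods of a compact set of laws, a finite covering shows that the infimum equals the maximum of $\h$ on that set.

\begin{lem}\label{lem:local}
Let $\Psi$ be a continuous function of the law of $U$, and $\mathcal C$ a closed set of laws, both defined in terms of Wilson loops only. Then
\[\lim_{k\to\infty}\lim_{N\to\omega}\frac1{N^2}\log\int_{\Omega_k\cap\{\law\in\mathcal C\}}e^{-N^2\Psi}dU\le\max_{\mathcal G\cap\mathcal C}\,(\h-\Psi).\]
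For each $k$, the inner limit is at least the value of $\h-\Psi$ at any graded law in the interior of $\mathcal C$.
\end{lem}

\begin{proof}
The last claim follows from the definition of $\h$. For the first one, use the basis of $\FF$ made of loops and tree edges. The change of basis preserves the Haar measure, and Wilson loops do not involve the tree variables. Let $O$ be a neighbourhood of $\mathcal G$. For $k$ and $N$ large, fix any values of the loop variables satisfying $\Omega_k$. By Lemma \ref{lem:free}, the law of $U$ then lies in $O$ with probability at least $1/2$. Restricting the integral to $O$ thus costs at most a factor $2$, and a finite covering concludes the proof.
\end{proof}

\subsection{Twist flows}
Let $b$ be given by Proposition \ref{prop:cocycle}, and let $Y$ be a self-adjoint polynomial in $A$. For $x\in\R[\FF]$ write $x\cdot Y=\sum_gx(g)\,U_gYU_g^{-1}$. The \emph{twist flow driven by $Y$} solves
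\[\dot U_s=i\,(b(s)\cdot Y)\,U_s\]
for all edges $s$ of $X^+$, with $Y$ kept fixed. It preserves unitarity and exists for all times. By the cocycle identity,
\begin{equation}\label{eq:flow}
\dot U_g=i\,(b(g)\cdot Y)\,U_g\qquad\text{for all }g\in\FF.
\end{equation}

\begin{lem}\label{lem:volume}
If $(U,A)$ is graded, so is $(U(t),A)$. For $\varepsilon>0$ and matrices $(U_N,A_N)$ whose law is close enough to that of $(U,A)$, the Jacobian of $U_N\mapsto U_N(t)$ lies between $e^{-\varepsilon N^2}$ and $e^{\varepsilon N^2}$. In particular $\h(U(t)|A)=\h(U|A)$.
\end{lem}

\begin{proof}
By Picard iteration, $U_s(t)$ is a norm limit of $*$-polynomials in $(U,A)$ whose monomials all have the degree of $s$. The convergence is uniform over all tuples and over bounded times. So the flow acts continuously on laws and preserves graded laws.

Let $(E_j)$ be an orthonormal basis of the Hermitian matrices, so that $\sum_jE_jME_j=\Tr(M)\,\mathrm{Id}$. The divergence of the vector field is
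\[\sum_{s,j}\partial_{s,j}\Tr\big(E_j\,(b(s)\cdot Y)\big),\]
where $\partial_{s,j}$ is the derivative along $U_s\mapsto e^{iuE_j}U_s$. For $M=g\cdot Y$, the derivative $\partial_{s,j}M$ is a sum of terms $\pm i[g_1\cdot E_j,M]$, where $g_1$ is a prefix of $g$. After summing over $j$, such a term contributes
\[\pm iN^2\Big(\tr(U_{g_1})\,\tr(U_{g_1}^{-1}M)-\tr(MU_{g_1})\,\tr(U_{g_1}^{-1})\Big).\]
This vanishes if $g_1=1$. Otherwise $g_1\notin\mathcal N$ by Proposition \ref{prop:cocycle}(1). So the divergence, divided by $N^2$, is a continuous function of the law that vanishes on graded laws. Integrating along the flow gives the bound on the Jacobian.
\end{proof}

We drive the flow by free noise. Let $(U,A)$ be graded, let $\Pi$ be $1$ or a projection in $A$, and let $S$ be a standard semicircular element free from $(U,A)$. Set $Y=\Pi S\Pi$. Let $\EE$ be the conditional expectation onto the von Neumann algebra generated by $(U,A)$. For $x$ in this algebra, $\EE[S]=0$ and $\EE[SxS]=\tau(x)$.

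\begin{lem}\label{lem:Ito}
Let $x$ be a $*$-monomial of degree $1$ in $(U,A)$. For $g,g'\in\FF$,
\begin{equation}\label{eq:Wick}
\EE\big[(g\cdot Y)\,x\,(g'\cdot Y)\big]=\tau(\Pi U_g^{-1}xU_{g'})\,U_g\Pi U_{g'}^{-1},
\end{equation}
and this vanishes unless $g$ and $g'$ have the same image in $G$. Moreover, along the flow driven by $Y$,
\begin{equation}\label{eq:nodrift}
\EE\Big[\frac{d}{dt}\Big|_{t=0}\,g\cdot Y\Big]=0\qquad\text{for all }g\in D.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from the formula for $\EE[SxS]$ and the grading. By \eqref{eq:flow}, the derivative in \eqref{eq:nodrift} is $i[b(g)\cdot Y,g\cdot Y]$. By the first claim and Proposition \ref{prop:cocycle}(3), only the coefficient of $g$ in $b(g)$ can contribute to its expectation. This coefficient multiplies $[g\cdot Y,g\cdot Y]=0$.
\end{proof}

\section{Volume of the fibres of the plaquette map}\label{sec:fibres}

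For unitaries $u,u'$, set $d(u,u')=\|\arg(u^{-1}u')\|_2$, with $\arg$ taking values in $(-\pi,\pi]$. This is a continuous function of the law of $(u,u')$. On $U(N)$ it is a bi-invariant Riemannian distance of diameter $\pi$. Two conjugacy classes are close for $d$ if and only if their spectral measures are weakly close, uniformly in $N$.

Let $v_N(\delta)$ be the Haar measure of the ball $B_\delta$ of radius $\delta$ around the identity, and set $v(\delta)=\lim_\omega N^{-2}\log v_N(\delta)$. Since $U(N)$ has non-negative Ricci curvature, the Bishop--Gromov inequality gives
\begin{equation}\label{eq:BG}
v_N(\delta)\le v_N(\delta')\le(\delta'/\delta)^{N^2}v_N(\delta)\qquad\text{for }0<\delta\le\delta'.
\end{equation}
In particular $v$ is finite and continuous on $(0,\infty)$.

Let $\mathcal K(\delta)$ be the compact set of graded laws of pairs $(U,\zeta)$, where $\zeta=(\zeta_f)_{f\in F}$ is an auxiliary tuple of unitaries and $d(z_f,\zeta_f)\le\delta$ for all $f$. The quantity $\h(U|\zeta)$ measures a thickened fibre of the plaquette map above $\zeta$.

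\subsection{Resampling eigenvalues}

\begin{prop}\label{prop:resample}
Let the law of $(U,\zeta)$ belong to $\mathcal K(\delta)$, and let $\mu_f$ be the spectral measure of $\zeta_f$, for some $f\in F$. Let $B$ be a Borel subset of the circle with $\mu_f(\partial B)=0$. Then there is $(U',\zeta')$ with law in $\mathcal K(\delta)$ such that
\begin{enumerate}
\item $\h(U'|\zeta')\ge\h(U|\zeta)$;
\item $\zeta'_f$ has spectral measure $\mu_f|_{B^c}+\mu_f(B)\,\mathrm{Unif}$, where $\mathrm{Unif}$ is the uniform law;
\item $\zeta'_{f'}$ and $\zeta_{f'}$ have the same spectral measure for $f'\ne f$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\Pi=1_B(\zeta_f)$. We can assume that $\tau(\Pi)>0$. Take a wall of depth $J$ starting from a lift of $f$, and set $\varepsilon^2=p/J$. Fix $L>0$ and an even integer $m$, and set $t=\sqrt{L/m}$. Let $S_1,\dots,S_m$ be free standard semicircular elements, free from $(U,\zeta)$, and let $Y_j=\Pi S_j\Pi$. At step $j$, run the twist flow driven by $Y_j$ for time $t$, and replace $\zeta_f$ by $e^{itY_j}\zeta_f$. Denote by $(U^{(j)},\zeta^{(j)})$ the result after $j$ steps.

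\emph{Entropy.} Adjoining $\Pi$ to the auxiliary tuple does not decrease $\h$, because $\mu_f(\partial B)=0$ ensures that the matrix spectral projections converge in joint law. Neither does adjoining the $S_j$. Indeed, by asymptotic freeness and Fubini's theorem, some value of the GUE matrices is suitable for at least half of the configurations being counted. The flows preserve $\h$ by Lemma \ref{lem:volume}. Finally $\zeta^{(m)}$ is a norm limit of polynomials in the auxiliary tuple, so keeping only $\zeta^{(m)}$ does not decrease $\h$. By Lemmas \ref{lem:free} and \ref{lem:volume}, all the tuples involved are graded. Hence $(U^{(m)},\zeta^{(m)})$ is graded and
\[\h(U^{(m)}|\zeta^{(m)})\ge\h(U|\zeta).\]

\emph{Distance to the fibre.} Consider one step, driven by $Y$, and let $\EE$ be the conditional expectation given the previous steps. Set $w(s)=\zeta_f^{-1}e^{-isY}z_f(s)$ and $R=\rho_f\cdot Y$. By \eqref{eq:flow}, $\dot z_f=i(Y+R)z_f$. Therefore
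\[\dot w(0)=i\zeta_f^{-1}Rz_f,\qquad \ddot w(0)=\zeta_f^{-1}\big(YR-RY+i\dot R-R^2\big)z_f.\]
Recall that $\rho_f$ is supported in $D\setminus\{1\}$ and that $D$ is mapped injectively to $G$. Lemma \ref{lem:Ito} gives
\[\EE[R]=\EE[YR]=\EE[RY]=\EE[\dot R]=0,\qquad\|\EE[R^2]\|\le\|\rho_f\|_2^2\le\varepsilon^2.\]
By Taylor's formula, the increment $\Delta=w(t)-w(0)$ satisfies
\[\|\Delta\|_2\le\varepsilon t+Ct^2,\qquad\|\EE\Delta\|_2\le\varepsilon^2t^2+Ct^3,\]
where $C$ depends only on the wall. The same bounds hold for $w=\zeta_{f'}^{-1}z_{f'}$ with $f'\ne f$, by the same computation without the terms $YR$ and $RY$. The centred increments of different steps are orthogonal. So, for every face,
\begin{equation}\label{eq:drift}
\|w^{(m)}-w^{(0)}\|_2\le(\varepsilon+Ct)\sqrt L+(\varepsilon^2+Ct)L.
\end{equation}

\emph{Spectrum.} The unitary $\zeta_f^{(m)}$ commutes with $\Pi$ and agrees with $\zeta_f$ under $1-\Pi$. Work in the corner cut out by $\Pi$, with its normalised trace. There the $Y_j$ are free semicircular elements of variance $\tau(\Pi)$, free from $\Pi\zeta_f$, since corners of independent GUE matrices are independent GUE matrices up to scaling. Each $e^{itY_j}$ has trace $1-\tau(\Pi)t^2/2+O(t^4)$. Cutting the product in the middle, we write $\Pi\zeta_f^{(m)}=uu'$, where $u$ and $u'$ are free unitaries with traces of modulus at most $e^{-\tau(\Pi)L/4}+o(1)$ as $m\to\infty$. Replacing $u$ and $u'$ by their centred parts shows that each moment of $uu'$ of positive order tends to $0$ with these traces.

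Let $m\to\infty$, then $J\to\infty$, then $L\to\infty$. The right-hand side of \eqref{eq:drift} tends to $0$. By compactness and upper semicontinuity, a limit point of the laws of $(U^{(m)},\zeta^{(m)})$ has the required properties.
\end{proof}

\subsection{All fibres have the same volume}

\begin{prop}\label{prop:fibre}
For every $\delta>0$ and every family $\mu=(\mu_f)$, the maximum of $\h(U|\zeta)$ over the laws of $\mathcal K(\delta)$ in which each $\zeta_f$ has spectral measure $\mu_f$ equals $\#F\cdot v(\delta)$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Applying Proposition \ref{prop:resample} to each face, with $B$ the whole circle, we can assume that all the $\mu_f$ are uniform. Set
\[\phi(\zeta,r)=\Haar\{U:d(z_f,\zeta_f)\le r\text{ for all }f\}.\]
Multiplying the tail variables on the left shows that $\phi(\zeta,r)$ depends only on the conjugacy classes of the $\zeta_f$. Given $\varepsilon>0$, it follows that $\phi(\zeta,\delta+\varepsilon)\le\phi(\zeta',\delta+2\varepsilon)$ whenever all the spectral measures of $\zeta$ and $\zeta'$ are close enough to uniform. For large $N$, such $\zeta'$ have Haar measure at least $1/2$. Since $\int\phi(\zeta',r)\,d\zeta'=v_N(r)^{\#F}$, we get
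\[\phi(\zeta,\delta+\varepsilon)\le2\,v_N(\delta+2\varepsilon)^{\#F}.\]
The bound follows from \eqref{eq:BG}.

\emph{Lower bound.} Let $U$ be Haar distributed, and set $\zeta_f=z_fw_f$, with the $w_f$ independent and uniform in $B_\delta$. The density of $(U,\zeta)$ is bounded by $v_N(\delta)^{-\#F}$. By Lemma \ref{lem:free}, the law of the pair lies in any given neighbourhood of $\mathcal K(\delta)$ with probability tending to $1$. So some law of $\mathcal K(\delta)$ has $\h(U|\zeta)\ge\#F\cdot v(\delta)$.

The laws of $\mathcal K(\delta)$ with this property form a compact set, stable under the operation of Proposition \ref{prop:resample}. We adjust one face at a time. First make its spectral measure uniform. Then fix a finite union of arcs, and apply the proposition repeatedly with $B$ its complement. The mass of $B$ decreases geometrically, and the spectral measure converges to the uniform law on the union of arcs. Such laws are weakly dense, so every $\mu_f$ is reached.
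\end{proof}

\subsection{Large deviations for plaquettes}

\begin{prop}\label{prop:entropy}
For every $\mu$, the maximum of $\h(U)$ over the laws of $\mathcal G$ in which each $z_f$ has spectral measure $\mu_f$ equals $-\sum_fI(\mu_f)$, with the convention $\max\emptyset=-\infty$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:entropy} and Theorem \ref{thm:LDP}]
Consider such a law, and let $O$ be a neighbourhood of $\mathcal K(\delta)$. Let $\mathcal U$ be the set of matrices with law in a small neighbourhood of the given one. For $U\in\mathcal U$, set $\zeta_f=z_fw_f$ as above. By Lemma \ref{lem:free}, the law of $(U,\zeta)$ lies in $O$ with probability at least $1/2$. The spectral measures of $\zeta$ are within a distance $\eta(\delta)$ of $\mu$, where $\eta(\delta)\to0$ as $\delta\to0$. By Fubini's theorem,
\[\tfrac12\Haar(\mathcal U)\,v_N(\delta)^{\#F}\le\Haar(\mathcal Z)\,\sup_\zeta\Haar\{U:\law(U,\zeta)\in O\},\]
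where $\mathcal Z$ is the set of tuples $\zeta$ with such spectral measures. Apply Proposition \ref{prop:fibre} and \cite{HP}, and let $\delta\to0$. This gives $\h(U)\le-\sum_fI(\mu_f)$.

Conversely, fix $k$ and $0<\varepsilon<\delta$. By Proposition \ref{prop:fibre}, for $\omega$-almost every $N$ there is $\zeta^0$, with spectral measures as close to $\mu$ as we wish, such that
\[\Haar\{U\in\Omega_k:d(z_f,\zeta^0_f)\le\delta+\varepsilon\text{ for all }f\}\ge e^{N^2(\#F\,v(\delta)-\varepsilon)}.\]
The left-hand side depends only on the conjugacy classes of the $\zeta_f^0$. So the same bound holds, with radius $\delta+2\varepsilon$, for every $\zeta$ whose spectral measures lie in a small neighbourhood of $\mu$. For $\delta$ small, all the configurations $U$ involved belong to $\Omega_k(\mu)$. Integrating over $\zeta$ and using \cite{HP},
\[\lim_{N\to\omega}\frac{\log\Haar(\Omega_k(\mu))}{N^2}+\#F\,v(\delta+2\varepsilon)\ge-\sum_fI(\mu_f)+\#F\,v(\delta)-\varepsilon.\]
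Letting $\varepsilon\to0$, we see that the first term is at least $-\sum_fI(\mu_f)$.

By Lemma \ref{lem:local} and upper semicontinuity, the limit of this term as $k\to\infty$ is at most the maximum in Proposition \ref{prop:entropy}. This proves the proposition, as well as Theorem \ref{thm:LDP} with $\lim_\omega$ in place of $\liminf$ and $\limsup$.

Finally, $\omega$ is arbitrary and the sets $\Omega_k(\mu)$ decrease with $k$. For fixed $k$, the $\liminf$ is attained along some ultrafilter. The quantity $\lim_k\limsup_N$ is attained along an ultrafilter supported on a diagonal sequence. The theorem follows.
\end{proof}

\section{Convergence towards the master field}\label{sec:master}

Set $\Psi(U)=\sum_f\tau(V_f(z_f))$. By Proposition \ref{prop:entropy},
\begin{equation}\label{eq:max}
\max_{\mathcal G}\,(\h-\Psi)=\ff,
\end{equation}
and at every maximiser each $z_f$ has spectral measure $\nu_f$. It remains to find the joint law of the lassos.

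\begin{prop}\label{prop:freeness}
At every maximiser in \eqref{eq:max}, the unitaries $U_{\lambda_f}$, indexed by the faces of $\Xt$, are freely independent.
\end{prop}

\begin{proof}
Let $\tilde f$, lying above $f\in F$, have maximal level in a finite set of faces of $\Xt$. By induction, it is enough to show that its lasso is free from the algebra generated by the other lassos of this set. Move the base point of all these lassos to the free end of the tail of $\tilde f$, along the stem of $\lambda_{\tilde f}$ and then along the tail. The lasso of $\tilde f$ becomes $z=z_f$. Let $\mathcal B$ be the $*$-algebra generated by the others. Take the wall of depth $J$ starting from $e(\tilde f)$. By Remark \ref{rmk:avoid}, the generators of $\mathcal B$ satisfy Proposition \ref{prop:cocycle}(4).

Let $Q$ be a non-commutative polynomial in these lassos and their inverses. Its derivative along $z\mapsto e^{itY}z$, with $\mathcal B$ fixed, has the form $\sum Q_1YQ_2$. Set
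\[\Lambda(Q)=\sum\tau(Q_1)\tau(Q_2).\]
Write $V'$ for the derivative of $V$ with respect to the angle. Integration by parts in the one-plaquette model gives
\begin{equation}\label{eq:SD}
\Lambda(Q)=\tau\big(V_f'(z)\,Q\big)
\end{equation}
when $Q$ involves only $z^{\pm1}$. We first extend \eqref{eq:SD} to all $Q$. To do so, let $U(t)$ be the twist flow driven by a standard semicircular element $S$ free from $U$. Its law is graded, and we compare it with the maximiser.

\emph{Energy.} For a face $f'\in F$, set $M=b(z_{f'})\cdot S$. By \eqref{eq:flow}, the derivative of $\tau(V_{f'}(z_{f'}))$ is $\tau(MV'_{f'}(z_{f'}))$, which vanishes at $t=0$. In the second derivative, the term containing $\dot M$ vanishes by \eqref{eq:nodrift}. In the other term, by \eqref{eq:Wick}, distinct elements of $\supp\,b(z_{f'})$ do not interact. By the one-plaquette identity for $f'$, this term equals $\|b(z_{f'})\|_2^2\,\nu_{f'}(|V'_{f'}|^2)$. Hence
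\begin{equation}\label{eq:energy}
\Psi(U(t))\le\Psi(U)+\frac{t^2}2\Big(\|V_f'(z)\|_2^2+\frac{C}{J}\Big)+O(t^3),
\end{equation}
where $C$ does not depend on $J$, although the remainder may.

\emph{Entropy.} Let $Q$ be self-adjoint, write $Q(t)$ for its value at $U(t)$, and fix $t>0$. Consider pairs of matrices $(U_N,S_N)$ with law close to that of $(U,S)$, under the product of the Haar and GUE measures. By asymptotic freeness, the exponential rate of their measure is at least $\h(U)$. By Lemma \ref{lem:volume}, the same holds for their images $(U_N(t),S_N)$. For a fixed Hermitian matrix $K$, the variable $\tr(S_NK)$ is a centred Gaussian of variance $N^{-2}\tr(K^2)$. So the probability that it exceeds $\alpha$ is at most $\exp(-N^2(t\alpha-t^2\tr(K^2)/2))$. We apply this bound for each fixed value of the first coordinate of the image, with $K$ the corresponding value of $Q$. This yields
\begin{equation}\label{eq:gain}
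\h(U(t))\ge\h(U)+t\,\tau(SQ(t))-\frac{t^2}2\|Q(t)\|_2^2.
\end{equation}

Let $w\in\mathcal N$ be a word in our lassos. Then $\tau(SU_w)=0$, and by \eqref{eq:flow},
\[\frac d{dt}\Big|_{t=0}\tau\big(SU_w(t)\big)=i\sum_gb(w)(g)\,\tau(U_g)\,\tau(U_g^{-1}U_w).\]
By the grading, only $g\in\mathcal N$ contribute. Keeping only these coefficients defines a cocycle from $\mathcal N$ to $\R[\mathcal N]$. By Proposition \ref{prop:cocycle}(2) and (4), it takes the value $1$ at $z$ and $0$ at the generators of $\mathcal B$. Therefore $\tau(SQ(t))=t\Lambda(Q)+O(t^2)$.

\emph{Conclusion.} Since $U$ is a maximiser, \eqref{eq:energy} and \eqref{eq:gain} give, as $t\to0$ and then $J\to\infty$,
\[2\Lambda(Q)-\|Q\|_2^2\le\|V_f'(z)\|_2^2.\]
Equality holds at $Q=V'_f(z)$. Differentiating at this point proves \eqref{eq:SD} for all self-adjoint $Q$, hence for all $Q$.

We deduce freeness as in \cite{Voi99}. The right-hand side of \eqref{eq:SD} is unchanged when $Q$ is replaced by $zQz^{-1}$. Take $Q=y_1y_2\cdots y_{2n}$, where the odd letters are Laurent polynomials in $z$ and the even letters lie in $\mathcal B$. The identity $\Lambda(Q)=\Lambda(zQz^{-1})$ reads
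\[\sum_{j\text{ odd}}\Big(\tau(y_1\cdots y_{j-1})\,\tau(y_j\cdots y_{2n})-\tau(y_1\cdots y_j)\,\tau(y_{j+1}\cdots y_{2n})\Big)=0.\]
Suppose that all the letters are centred, and that all shorter alternating products of centred letters have trace zero. Then only the first term survives, so $\tau(Q)=0$. Alternating products of odd length reduce to shorter ones by traciality. By induction, $z$ is free from $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:local} and \eqref{eq:max}, $\lim_\omega N^{-2}\log\YM(\Omega_k)$ decreases to $\ff$ as $k\to\infty$. By Proposition \ref{prop:freeness} and the grading, every maximiser gives $U_\ell$ the trace $\Phi(\ell)$. So the maximum of $\h-\Psi$ over the graded laws with $|W_\ell-\Phi(\ell)|\ge\varepsilon$ is smaller than $\ff$. Lemma \ref{lem:local} then gives
\[\lim_{k\to\infty}\lim_{N\to\omega}\frac1{N^2}\log\YM\big(\Omega_k\cap\{|W_\ell-\Phi(\ell)|\ge\varepsilon\}\big)<\ff.\]
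Both statements hold for every $\omega$. As at the end of Section \ref{sec:fibres}, the first one gives (1), and the second one holds with $\limsup_N$ in place of $\lim_\omega$. Dividing by $\YM(\Omega_k)$ gives (2).
\end{proof}

\section{Failure of volume independence}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For the Wilson action with $\beta\ge1$, the one-plaquette solution \cite{GW,HP} gives
\begin{equation}\label{eq:GW}
\ff=-\#F\,\Big(\frac12\log\beta+\frac34\Big).
\end{equation}
By gauge invariance, we can set the variables of a spanning tree equal to the identity. This leaves Haar variables $U_1,\dots,U_r$, with $r=\#F-\chi(X)+1$. They correspond to generators $\gamma_1,\dots,\gamma_r$ of $\Gamma=\pi_1(X)$. Below, $C$ does not depend on $N$, $k$ or $\beta$.

(1) The group $\Gamma$ acts freely and cocompactly on a CAT(0) square complex. Each square has a vertex whose link is a cycle of length at least $5$, so this complex contains no flat plane. Hence $\Gamma$ is torsion free and hyperbolic. By Agol's theorem \cite{Agol}, a hyperbolic group with such an action is residually finite. Sums of regular representations of finite quotients, padded with trivial ones, therefore give homomorphisms $\pi_N:\Gamma\to U(N)$ with $\tr\,\pi_N(\gamma)\to0$ for all $\gamma\ne1$.

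We can assume that $\gamma_1\neq 1$. It has infinite order, so the spectral measure of $\pi_N(\gamma_1)$ tends to the uniform law. For $U_1$ in a set of Haar measure tending to $1$, some conjugate $\pi$ of $\pi_N$ thus satisfies $d(\pi(\gamma_1),U_1)=o(1)$. Choose $U_j$ uniformly in $\pi(\gamma_j)B_\delta$ for $j\ge2$, with $\delta=\beta^{-1/2}$. By Lemma \ref{lem:free}, $U\in\Omega_k$ with probability tending to $1$. Moreover $d(U_{\partial f},1)\le C\delta$ for all $f$, so the action is at most $CN^2$. By \eqref{eq:BG},
\[\liminf_{N\to\infty}\frac{\log\YM(\Omega_k)}{N^2}\ge-\frac{\#F-\chi(X)}2\log\beta-C.\]
For large $\beta$, this exceeds \eqref{eq:GW}.

(2) A real $2$-cycle of $X_*$ is a function on $(\Z/3)^{\Z/5}$ whose sum along each coordinate line vanishes. So $\dim H_2(X_*;\R)=2^5=32$. As $\chi(X_*)=-27$, we have $r=271$ and $\dim H^1(X_*;\R)=60$. The space $H^1(X_*;\R)$ is the kernel of the map $\R^r\to\R^F$ given by the exponent sums of the words $\partial f$.

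Choose an orthonormal basis $(\alpha^n)$ of $\R^r$ whose first $60$ vectors span this kernel, and set $\delta=\beta^{-1/2}$. Consider the configurations
\[U_j=\exp\Big(i\sum_n\alpha^n_jA_n\Big),\]
where the $A_n$ are Hermitian, with operator norm at most $\sqrt\delta$ for $n\le60$ and at most $\delta$ for the $211$ other indices. The first $60$ matrices do not contribute to $U_{\partial f}$ at first order. Hence $\|U_{\partial f}-1\|\le C\delta$, and the action is at most $CN^2$.

In exponential coordinates on the unit ball for the operator norm, the Haar measure is at least $e^{-CN^2}$ times the normalised Lebesgue measure. Our configurations therefore have Haar measure at least $e^{-CN^2}\delta^{(30+211)N^2}$. This gives
\[\liminf_{N\to\infty}\frac{\log\YM(1)}{N^2}\ge-\frac{241}2\log\beta-C.\]
Since $\#F=243$, this exceeds \eqref{eq:GW} for large $\beta$. The last claim follows from Corollary \ref{coro:EK}.
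\end{proof}

\end{document}
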